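\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\setP}{\mathcal{P}}
\newcommand{\setB}{\mathcal{B}}
\newcommand{\setC}{\mathcal{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}

\title{Multiple Access Wiretap II Channel Models: A Short Proof of Strong
Secrecy and the Limits of Time Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the strong secrecy rate regions of Nafea and Yener for the
multiple access wiretap channel II and its generalization are derived by a
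short argument. A single inequality, proved by repeated use of Jensen's
inequality, bounds the expected leakage of a random code against the best of the
wiretapper's exponentially many strategies. No dual source model, typical set,
or doubly-exponential tail bound is needed. The original regions are stated as
convex hulls of unions of pentagons, and this statement needs a correction.
Every pentagon is shown to be achievable by a fixed code. The whole convex hull
is achievable if the code is randomized and is disclosed to the wiretapper after
she chooses her positions. For fixed codes, the convex hull claim is false: a
counterexample is given for every tapped fraction strictly between zero and one.
\end{abstract}

\section{Introduction}
Ozarow and Wyner \cite{OW} introduced the wiretap channel II, whose adversary
reads a prescribed number of transmitted symbols at positions that she selects.
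A noisy main channel was added in \cite{NY15}, and the resulting secrecy
capacity was found in \cite{GCP}. Reference \cite{NY17} further allowed a noisy
view of the unselected positions. Nafea and Yener \cite{NY} carried these models
over to two transmitters.\footnote{All statements about \cite{NY} refer to its
2018 arXiv version.} Their main result, \cite[Theorem 3]{NY}, is an achievable
strong secrecy region extending those of \cite{TY,YA} for the multiple access
wiretap channel.

The difficulty in these models is that one code must withstand exponentially
many strategies. The established remedy is a doubly-exponential tail bound for
each strategy, followed by a union bound. In \cite{NY}, the tail bound is
developed for a dual key agreement problem and then transferred to the channel.
A more direct route is multiple access soft covering
\cite{WB}, \cite[Theorem 2]{FBS}. This uses typical sets and concentration
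inequalities for dependent sums, and then a conversion from total variation to
mutual information. For one transmitter, \cite{TBY} bounds the leakage by an
average of independent divergences and applies Hoeffding's inequality.

In this paper, we bound the expectation of the \emph{maximum} leakage directly.
The usual estimate of the divergence produced by a random subcode already
controls an exponential moment of that divergence. Different messages use
independent subcodes, so these moments multiply. Maximizing over a family $\setS$
of strategies then costs only $\ln|\setS|$ divided by the size of the smaller
message set. This is Lemma~\ref{lem}. It treats all the models of \cite{NY} at
once, and it reaches the interior of each pentagon without passing through corner
points.

The ingredients have precedents. The exponential moment estimate for one
transmitter is due to Hayashi and Matsumoto \cite[Theorem 14]{HM}, and Hayashi
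and Chen \cite{HC} extended this method of bounding the leakage to multiple
access channels. Averaging over messages appears in \cite{TBY}. Splitting a
two-sample average into sums of independent terms is Hoeffding's device
\cite[Section 5]{Hoe}, and bounding a maximum by exponential moments is standard
\cite[Section 2.5]{BLM}. Our contribution is to combine them so that no tail
estimate is needed. The proofs below use none of these results as a black box.

One part of the statement in \cite{NY} cannot be proved for fixed codes, because
it is false. The convex hull is justified there by time sharing, but the
wiretapper may concentrate her budget on one segment. We show that no other
coding scheme repairs this step, and that a random schedule does. Gubner and
Hughes \cite{GH} found an analogous failure of convexity for multiple access
channels with a constrained jammer.

Sections~\ref{sec:model} and~\ref{sec:results} contain the models and the
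results. Section~\ref{sec:proof1} gives the achievability proof,
Section~\ref{sec:proof23} settles the convex hull, and Section~\ref{sec:con}
concludes.

\section{Channel Models}\label{sec:model}
All alphabets, including auxiliary ones, are finite, and logarithms are natural.
Bold letters denote sequences of length $n$, and $\bX_S=(X_i)_{i\in S}$. The
index $J$ ranges over the nonempty subsets of $\{1,2\}$, written $1$, $2$, and
$12$. We put $U_J=(U_j)_{j\in J}$, $R_J=\sum_{j\in J}R_j$,
$r_J=\sum_{j\in J}r_j$, and $L_J=\prod_{j\in J}L_j$.

\subsection{The Channel and the Wiretapper}
A memoryless channel has inputs $X_1,X_2$ and outputs $Y,T,V$. The receiver
observes $\bY$. Fix $0\le\alpha\le1$ and let $\mu=\lfloor\alpha n\rfloor$. The
wiretapper selects $S$ from $\setS=\{S\subseteq[1:n]:|S|=\mu\}$ and observes
$\bZ_S=(Z_{S,1},\dots,Z_{S,n})$, where
\begin{equation}
Z_{S,i}=\begin{cases}T_i,& i\in S,\\ V_i,& i\notin S.\end{cases}
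\end{equation}
The models of \cite{NY} arise as follows.
\begin{itemize}
\item \emph{Generalized model:} $T=(X_1,X_2)$, and $p_{V|X_1X_2}$ is arbitrary.
\item \emph{Model 3:} $T=(X_1,X_2)$, and $V$ is constant.
\item \emph{Model 2:} $T=X_1+X_2$, and $V$ is constant.
\item \emph{Model 1:} at each position in $S$, the wiretapper sees the symbol of
one user of her choice, and she sees nothing elsewhere. This is a function of
the observation in Model~3, so a code secure for Model~3 is secure for Model~1.
\end{itemize}

\subsection{Fixed and Randomized Codes}
The messages $W_1,W_2$ are independent and uniform, and $W_j$ takes
$M_j=\lceil e^{nR_j}\rceil$ values. A \emph{fixed code} consists of a decoder
and two stochastic encoders with independent private randomness. We require a
sequence of codes with
\begin{equation}\label{eq:crit}
\Prob\big((\hat W_1,\hat W_2)\ne(W_1,W_2)\big)\to0,\qquad
\max_{S\in\setS}I(W_1,W_2;\bZ_S)\to0 .
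\end{equation}
As usual, a rate pair is \emph{achievable} if it lies in the closure of the set
of pairs for which such codes exist.

A \emph{randomized code} is a random fixed code $\setC_n$, independent of the
messages. Its error probability is averaged over $\setC_n$, and its leakage is
$\max_S I(W_1,W_2;\bZ_S|\setC_n)$. Thus the wiretapper learns the code, but only
after choosing $S$. The criterion in \cite{NY} is written with a conditioning on
$\setC_n$ and can be read in either way, although the proof there ends with a
fixed code. We treat both readings.

\section{Main Results}\label{sec:results}
For a distribution $p=p_{U_1X_1}p_{U_2X_2}$, followed by the channel, define
\begin{equation}
a_J=I(U_J;Y|U_{J^c}),\qquad b_J=\alpha I(U_J;T)+(1-\alpha)I(U_J;V).
\end{equation}
Let $\setP(p)$ be the possibly empty pentagon of pairs $R_1,R_2\ge0$ satisfying
\begin{equation}\label{eq:pent}
R_J\le a_J-b_J,\qquad J=1,2,12 .
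\end{equation}

\begin{theorem}\label{thm1}
For every channel, every $0\le\alpha\le1$, and every $p$, all rate pairs in
$\setP(p)$ are achievable by fixed codes.
\end{theorem}

\begin{remark}
When $T=(X_1,X_2)$, we have
$I(U_J;T)=I(U_J;X_J)=I(U_J;V)+I(U_J;X_J|V)$, by the Markov chain
$U_J-X_J-(T,V)$. Hence \eqref{eq:pent} becomes
\begin{align*}
R_1&\le I(U_1;Y|U_2)-I(U_1;V)-\alpha I(U_1;X_1|V),\\
R_2&\le I(U_2;Y|U_1)-I(U_2;V)-\alpha I(U_2;X_2|V),\\
R_1+R_2&\le I(U_1,U_2;Y)-I(U_1,U_2;V)-\alpha I(U_1,U_2;X_1,X_2|V).
\end{align*}
These are the inequalities of \cite[Theorem 3]{NY}. A constant $V$ gives those
of \cite[Theorem 1 and Corollary 1]{NY}. Taking $T=X_1+X_2$ and a constant $V$
in \eqref{eq:pent} gives those of \cite[Theorem 2]{NY}. In each case, the region
stated in \cite{NY} is
\[
\mathcal R(\alpha)=\operatorname{conv}\bigcup_p\setP(p).
\]
\end{remark}

\begin{theorem}\label{thm2}
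For every channel and every $0\le\alpha\le1$, all of $\mathcal R(\alpha)$ is
achievable by randomized codes. For $\alpha\in\{0,1\}$, fixed codes suffice.
\end{theorem}

\begin{theorem}\label{thm3}
For every $0<\alpha<1$, there is a channel for which, in each of the four models
of \cite{NY}, some point of $\mathcal R(\alpha)$ is not achievable by fixed
codes. This remains so if the leakage is only required to be $o(n)$.
\end{theorem}

\section{Proof for Theorem \ref{thm1}}\label{sec:proof1}
We use the ordinary wiretap code, in which each message indexes a random subcode
and the encoder sends a uniformly chosen word of that subcode. The following
one-shot bound supplies its secrecy.

\subsection{A Useful Lemma}
Let $U_1,U_2$ be independent, and let $p_s(z|u_1,u_2)$, $s\in\setS$, be any
finite family of channels. Write $Z_s$ for the output of channel $s$ on input
$(U_1,U_2)$, and put
\[
\lambda_{s,J}=\frac{p_s(Z_s|U_J)}{p_s(Z_s)} .
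\]
The codebook $\setB$ consists of mutually independent copies $U_j(m,l)$ of
$U_j$, for $j=1,2$, $m\in\mathbb Z_{M_j}$, and $l\in[1:L_j]$. User $j$ sends
$U_j(W_j,K_j)$, where $W_1,W_2,K_1,K_2$ are uniform and independent of each
other and of $\setB$. Let $I_s$ be the mutual information between $(W_1,W_2)$
and the output of channel $s$, regarded as a function of $\setB$.

\begin{lemma}\label{lem}
Let $M=\min\{M_1,M_2\}$ and $0<\rho\le1$. Then
\begin{equation}\label{eq:lem}
\rho\,\E\max_{s\in\setS}I_s\le\frac{\ln|\setS|}{M}+\Delta,
\qquad\text{where}\quad
\Delta=\max_{s\in\setS}\sum_J L_J^{-\rho}\,\E\lambda_{s,J}^{\rho}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Given $\setB$, the message pair $w=(w_1,w_2)$ produces the output distribution
\begin{equation}\label{eq:mix}
P_{s,w}(z)=\frac1{L_1L_2}\sum_{l_1,l_2}
p_s\big(z\,|\,U_1(w_1,l_1),U_2(w_2,l_2)\big).
\end{equation}
Let $D_s(w)$ be its relative entropy with respect to $p_s(z)$.

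\emph{One message pair.} Fix $s$ and $w$, and let $Z$ be the output when $w$ is
sent. Condition on $G=(K_1,K_2,U_1,U_2,Z)$, where $U_j=U_j(w_j,K_j)$ now denotes
the transmitted word. The triple $(U_1,U_2,Z)$ has the law of $(U_1,U_2,Z_s)$,
and the other words remain independent with their original laws. Consider the
terms of \eqref{eq:mix} at $z=Z$. Those with $\{j:l_j=K_j\}=J$ have conditional
mean $p_s(Z|U_J)$ and make up a fraction at most $1/L_J$ of all terms. Those
with $l_1\ne K_1$ and $l_2\ne K_2$ have conditional mean $p_s(Z)$. Therefore
\[
\E\left[\frac{P_{s,w}(Z)}{p_s(Z)}\,\middle|\,G\right]
\le1+\sum_J\frac{\lambda_{s,J}}{L_J}.
\]
Since $D_s(w)=\E[\ln(P_{s,w}(Z)/p_s(Z))\,|\,\setB]$, it follows that
\begin{equation}\label{eq:one}
\E e^{\rho D_s(w)}
\le\E\left(\frac{P_{s,w}(Z)}{p_s(Z)}\right)^{\rho}
\le\E\Big(1+\sum_J\frac{\lambda_{s,J}}{L_J}\Big)^{\rho}
\le1+\Delta .
\end{equation}
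The three steps use convexity of the exponential given $\setB$, concavity of
$t^\rho$ given $G$, and subadditivity of $t^\rho$.

\emph{All message pairs.} Write $\operatorname{avg}_w$ for the uniform average.
The difference $\operatorname{avg}_wD_s(w)-I_s$ is the relative entropy of
$\operatorname{avg}_wP_{s,w}$ with respect to $p_s$, so it is nonnegative.
Cyclic shifts preserve the average, and hence
\[
MI_s\le\operatorname{avg}_w\sum_{k=1}^{M}D_s(w_1+k,w_2+k).
\]
For each $w$, the $M$ summands depend on disjoint sets of codewords and are
therefore independent. By convexity of the exponential and \eqref{eq:one},
\begin{equation}\label{eq:all}
\E e^{\rho MI_s}
\le\operatorname{avg}_w\prod_{k=1}^{M}\E e^{\rho D_s(w_1+k,w_2+k)}
\le(1+\Delta)^M\le e^{M\Delta}.
\end{equation}

\emph{All strategies.} Jensen's inequality and \eqref{eq:all} give
\[
\exp\Big(\rho M\,\E\max_sI_s\Big)\le\sum_{s}\E e^{\rho MI_s}
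\le|\setS|\,e^{M\Delta}.
\]
Taking logarithms proves \eqref{eq:lem}.
\end{IEEEproof}

\subsection{Proof}
Suppose first that $R_1,R_2>0$ and that the inequalities \eqref{eq:pent} are
strict.

\emph{Rates.} Independence of $U_1$ and $U_2$ gives
\begin{equation}\label{eq:mod}
b_1+b_2\le b_{12},\qquad a_{12}=I(U_1;Y)+a_2\le a_1+a_2 .
\end{equation}
As $r_1,r_2$ range over the nonempty intervals $(b_j,a_j-R_j)$, their sum covers
$(b_1+b_2,\,a_1+a_2-R_{12})$. By \eqref{eq:mod}, this contains the nonempty
interval $(b_{12},\,a_{12}-R_{12})$. We can thus choose $r_1,r_2,\delta>0$ with
\begin{equation}\label{eq:rates}
b_J<r_J<a_J-R_J-\delta,\qquad J=1,2,12 .
\end{equation}

\emph{Code.} Take the codebook of Lemma~\ref{lem} with
$L_j=\lceil e^{nr_j}\rceil$ and with words drawn from $p_{U_j}^n$. Encoder $j$
passes its word through the memoryless channel $p_{X_j|U_j}$ and transmits the
result.

\emph{Secrecy.} Apply Lemma~\ref{lem} to the channels from $(\bU_1,\bU_2)$ to
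$\bZ_S$, $S\in\setS$. The first term of \eqref{eq:lem} is at most $n/M$, which
tends to zero. For the second, put
$\psi_{J,T}(\rho)=\ln\E\big(p(T|U_J)/p(T)\big)^\rho$, and define $\psi_{J,V}$
likewise. Each channel is a product over the $n$ positions, so for every $S$,
\[
L_J^{-\rho}\,\E\lambda_{S,J}^\rho\le
\exp\big(\mu\psi_{J,T}(\rho)+(n-\mu)\psi_{J,V}(\rho)-n\rho r_J\big).
\]
The function $\alpha\psi_{J,T}+(1-\alpha)\psi_{J,V}$ vanishes at $0$, where its
derivative is $b_J<r_J$. For a small fixed $\rho>0$, it is therefore less than
$\rho r_J$ for all three $J$. Hence $\Delta\to0$, and $\E\max_SI_S\to0$.

\emph{Reliability.} We use the standard threshold decoder. It looks for the
unique pair of codeword indices whose words satisfy
\begin{equation}\label{eq:test}
p(\by|\bu_1,\bu_2)>e^{n(R_J+r_J+\delta)}\,p(\by|\bu_{J^c}),\qquad J=1,2,12 .
\end{equation}
By \eqref{eq:rates} and the law of large numbers, the transmitted pair passes
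with probability tending to one. Consider a pair whose indices are wrong exactly
for the users in $J$. Given $\by$ and $\bu_{J^c}$, the left side of
\eqref{eq:test} has mean $p(\by|\bu_{J^c})$. By Markov's inequality, this pair
passes with probability at most $e^{-n(R_J+r_J+\delta)}$. There are at most
$16e^{n(R_J+r_J)}$ such pairs, so the expected error probability tends to zero.

The sum of the error probability and the maximum leakage thus has vanishing
expectation. For each $n$, fix a codebook for which this sum is at most its
expectation. These codes satisfy \eqref{eq:crit}.

\emph{Boundary points.} If all three numbers $a_J-b_J$ are positive, the pairs
just treated are dense in $\setP(p)$, and we are done. Otherwise, since the
origin is trivially achievable, consider a point of $\setP(p)$ with, say,
$R_1>0$. Then necessarily $a_2=b_2$ and $R_2=0$, and \eqref{eq:mod} gives
\[
R_1\le a_{12}-b_{12}\le I(U_1;Y)-b_1 .
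\]
Replace $U_2$ by a constant, keeping the law of $X_2$. This preserves $I(U_1;Y)$
and $b_1$, and makes $a_1=I(U_1;Y)$, $b_2=0$, and $b_{12}=b_1$. For any
$0<R_1<a_1-b_1$, choose $r_1$ and $\delta$ satisfying \eqref{eq:rates} for
$J=1$. Use the code above with $M_2=M_1$ and $r_2=r_1$. The secrecy argument
applies because $r_J>b_J$ for all $J$. All words of user~2 are equal, so his
indices affect nothing and can be discarded. The receiver decodes user~1 alone,
using the test $J=1$ of \eqref{eq:test}. Taking the closure completes the proof.
\hfill\IEEEQED

\section{Proofs for Theorems \ref{thm2} and \ref{thm3}}\label{sec:proof23}

\subsection{Achieving the Convex Hull with a Random Schedule}
We make the schedule a part of the channel, in the manner of Shannon's
strategies \cite{Sha}. Let $R=\sum_q\pi_qR^{(q)}$ be a finite convex combination
of points $R^{(q)}\in\setP(p^{(q)})$. Define a new memoryless channel in which
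the input of user $j$ is a vector $X_j'=(X_j^{(q)})_q$. At each use, this channel
draws $Q\sim\pi$, feeds $(X_1^{(Q)},X_2^{(Q)})$ to the original channel, and
outputs
\[
Y'=(Q,Y),\qquad T'=(Q,T),\qquad V'=(Q,V).
\]
Take $U_j'=(U_j^{(q)})_q$, where the tuples
$(U_1^{(q)},X_1^{(q)},U_2^{(q)},X_2^{(q)})\sim p^{(q)}$ are independent over $q$.
The variable $Q$ is independent of these tuples, and given $Q=q$ the outputs
depend only on the $q$th one. Hence
\[
a_J'=\sum_q\pi_qa_J^{(q)},\qquad b_J'=\sum_q\pi_qb_J^{(q)} .
\]
By Theorem~\ref{thm1}, $R$ is achievable by fixed codes on the new channel.

To run such a code on the original channel, use the i.i.d.\ sequence $\bQ$ as the
randomness of the code, and let user $j$ send $X_{j,i}^{(Q_i)}$ at time $i$. The
error probability is unchanged. So is the leakage, since
$I(W_1,W_2;\bZ_S|\bQ)=I(W_1,W_2;\bZ_S,\bQ)$ for every $S$.

If $\alpha\in\{0,1\}$, there is only one set $S$. The sum of the error
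probability and the leakage is then an average over $\bQ$, and a realization of
$\bQ$ that does no worse than the average gives a fixed code. This proves
Theorem~\ref{thm2}. \hfill\IEEEQED

\subsection{A Counterexample for Fixed Codes}
Fix $0<\alpha<1$ and an integer $N\ge2^{10/\alpha}$. Consider the collision
channel with input alphabets $\mathcal X_1=\{0,1,\dots,N\}$ and
$\mathcal X_2=\{(N+1)x:x\in\mathcal X_1\}$, and with output
\[
Y=\begin{cases}X_1+X_2,& X_1X_2=0,\\ 0,&\text{otherwise}.\end{cases}
\]
Let $V$ be constant. The sum $X_1+X_2$ determines both inputs. In all four
models, the wiretapper can therefore learn $\bX_{j,S}$ for any one user $j$ and
any $S\in\setS$.

Put $c=(1-\alpha)\ln N$ and $\eta=\ln2/\ln N\le\alpha/10$. Taking $U_1=X_1$
uniform on the nonzero letters and $U_2=X_2=0$ shows that
$(c,0)\in\mathcal R(\alpha)$. Likewise $(0,c)\in\mathcal R(\alpha)$, and so
\begin{equation}\label{eq:point}
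\big(c\alpha/2,\ c(1-\alpha/2)\big)\in\mathcal R(\alpha).
\end{equation}

Now take any sequence of fixed codes of rates $(R_1,R_2)$ with vanishing error
probability and leakage $o(n)$. Uniformly in $S\in\setS$,
\begin{align*}
nR_1&\le H(W_1|\bX_{1,S})+o(n)=H(W_1|\bX_{1,S},\bX_2)+o(n)\\
&\le H(\bY|\bX_{1,S},\bX_2)+o(n)\le\sum_{i\notin S}H(Y_i|X_{2,i})+o(n).
\end{align*}
These steps use, in order, secrecy, the independence of $(W_1,\bX_1)$ and
$\bX_2$, Fano's inequality, and the fact that $Y_i$ is a function of the two
inputs.

Let $\theta_{j,i}$ be the probability that user $j$ alone sends a nonzero letter
at time $i$. Given $X_{2,i}$ and the bit indicating whether $X_{1,i}=0$, the
output $Y_i$ is determined unless user~1 alone sends a nonzero letter. In that
case it has at most $N$ values. Thus
$H(Y_i|X_{2,i})\le(\eta+\theta_{1,i})\ln N$. The same reasoning applies to
user~2, so for $j=1,2$,
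\begin{equation}\label{eq:conv}
nR_j\le\ln N\,\min_{S\in\setS}\sum_{i\notin S}(\eta+\theta_{j,i})+o(n).
\end{equation}

Write $t_i=1-\theta_{2,i}$ and $\tau_n=\frac1n\sum_it_i$, and pass to a
subsequence on which $\tau_n\to\tau$. The events $\{X_{1,i}\ne0\}$ and
$\{X_{2,i}=0\}$ are independent. Each is disjoint from the event that defines
$\theta_{2,i}$, so each has probability at most $t_i$. Hence
$\theta_{1,i}\le t_i^2$.

Against user~2, let $S$ contain the $\mu$ largest values of $\theta_{2,i}$. The
remaining values have average at most $1-\tau_n$. Against user~1, let $S$ contain
the $\mu$ largest values of $t_i$. The remaining $t_i$ are each at most
$n\tau_n/\mu$ and have average at most $\tau_n$, so their squares have average at
most $n\tau_n^2/\mu$. In the limit, \eqref{eq:conv} gives
\[
R_2/c\le\eta+1-\tau,\qquad R_1/c\le\eta+\tau^2/\alpha .
\]
Since $\tau\ge0$, we conclude that
\begin{equation}\label{eq:outer}
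\frac{R_1}{c}\le\eta+\frac1\alpha\Big(1+\eta-\frac{R_2}{c}\Big)^2 .
\end{equation}
This condition is closed, so it holds for every achievable pair. At the point
\eqref{eq:point}, its left side is $0.5\alpha$, whereas its right side is at most
$0.1\alpha+(0.6\alpha)^2/\alpha=0.46\alpha$. That point is therefore not
achievable, which proves Theorem~\ref{thm3}. \hfill\IEEEQED

\section{Conclusion}\label{sec:con}
In this paper, we have derived the rate inequalities of \cite{NY}, for all four
wiretapper models, from one bound on the expected maximum leakage of the ordinary
random wiretap code. The convex hull of these rates is achievable when the
wiretapper must choose her positions before she learns the schedule. When she
knows the whole code in advance, the union of the pentagons remains achievable,
but its convex hull in general does not. The secrecy capacity region for fixed
codes is not determined here.

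\end{document}
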